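\documentclass[aps,preprint]{revtex4}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\begin{document}

\title{\textbf{Necessary Conditions for Quantum Resonances and Ratchets in Free-Falling Frames}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ballistic momentum growth of the quantum kicked particle under gravity is studied for arbitrary kicking period $\tau$, gravity parameter $\eta$, and kick strength. A sum rule is derived for the probabilities of failing to accelerate. It implies that the quasimomentum-averaged energy in the free-falling frame is at most $Ct^{2}/\ln\ln t$ after $t$ kicks, with $C$ independent of $\tau$ and $\eta$. No smaller power of $t$ has this property. Resonant quasimomenta therefore always have measure zero, the kicked particle never carries an asymptotic ratchet current, and every quantum accelerator mode of the particle decays. For analytic potentials, if exactly one of $\tau/(2\pi)$ and $\tau\eta/(2\pi)$ is rational, no quasimomentum at all is resonant. An exactly solvable example shows that this can fail when both are irrational.
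\end{abstract}

\maketitle

Cold atoms falling through a pulsed standing wave realize the quantum kicked particle under gravity \cite{ao}. Two mechanisms are known to make their momentum grow ballistically in the free-falling frame: quantum accelerator modes (QAMs) \cite{ao,fgr,gr} and quantum resonances (QRs) \cite{dr,hs}. We begin by recalling the model and the earlier results, in the units of Refs.~\cite{fgr,dr}. The Hamiltonian in this frame is
\begin{equation}
H_{\rm f}=\frac{(p+\eta t'/\tau)^{2}}{2}+kV(x)\sum_{t}\delta(t'-t\tau),
\label{Hf}
\end{equation}
where $\tau>0$ is the kicking period, $\eta$ measures gravity, $k>0$, and $V(x)=\sum_m V_m e^{-imx}$ is real. The quasimomentum $\beta$ is conserved. At fixed $\beta$, $x$ becomes an angle $\theta$ and $p=N+\beta$, where $N=-id/d\theta$ has eigenstates $|n\rangle$. Put $\Omega=\tau\eta/(2\pi)$, $\alpha=2\pi\Omega$, and $y=\tau\beta+\alpha/2$. Apart from a phase, the evolution in $t$ kicks is
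\begin{equation}
W_t(y)=U(y+(t-1)\alpha)\cdots U(y+\alpha)U(y),\qquad
U(y)=K e^{-i\tau N^{2}/2-iyN},
\label{W}
\end{equation}
with $K=e^{-ikV(\theta)}$. Dana and Roitberg \cite{dr} showed that this evolution is periodic in time and invariant under a momentum translation only for rational $\Omega$, $\tau/(2\pi)$, and $\beta$. For integer $\tau/(2\pi)$ (the main QRs), they calculated the resulting ratchet current and noted that it generally disappears when all $\beta$ are superposed. Their conditions produce a band spectrum, but do not exclude ballistic growth of some other origin. Later exact work with gravity also concerns the main QRs \cite{hs}. Without gravity, the bands are known not to be flat at primitive QRs of any order \cite{ig}, and localization theorems are available \cite{loc}. The decay of QAMs has been described by semiclassical and numerical methods \cite{sh}. We know of no proof that excludes permanent acceleration for general $\tau$, $\eta$, and $k$.

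In this paper, QR is defined by the dynamics alone, and necessary conditions for it are proved. We call $\beta$ {\em resonant} if $\limsup_{t\to\infty}\langle N^{2}\rangle_t/t^{2}>0$ for some initial wave packet of finite energy. A ratchet, i.e., a linear growth of $\langle N\rangle_t$, requires resonant $\beta$. Let $V$ be twice continuously differentiable, and set
\[
F=k\max|V'|,\qquad G=k\max|V''|,\qquad \kappa=k^{2}\sum_{m>0}m|V_m|^{2}\le F^{2}/2 .
\]
An overbar denotes the average over $0\le y<2\pi$. Our results are the following.

(i) For all $\tau$, $\eta$, and $t\ge3$,
\begin{equation}
E(t)\equiv\overline{\|NW_t(y)|0\rangle\|^{2}}\le\frac{Ct^{2}}{\ln\ln t},
\label{main}
\end{equation}
where $C$ depends only on $F$ and $G$. This remains true if the potential and the gravity force change arbitrarily from kick to kick, with $F$ and $G$ as common bounds.

(ii) For all $\tau$ and $\eta$, almost every $\beta$ is nonresonant. Every finite-energy wave packet of the particle on the line satisfies $\langle p^{2}\rangle_t=o(t^{2})$ and $\langle p\rangle_t=o(t)$.

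(iii) If $\tau/(2\pi)$ is rational and $\Omega$ is irrational, {\em no} $\beta$ is resonant. The same holds if $\Omega$ is rational and $\tau/(2\pi)$ is irrational, provided $V$ is real analytic.

Thus each of the conditions of Ref.~\cite{dr} on $\tau/(2\pi)$ and $\Omega$ is dynamically necessary once the other holds, at QRs of all orders. No smallness of $k$ and no Diophantine condition is assumed. The starting point is a sum rule whose proof adapts the use of Jensen's inequality in Herman's method \cite{her} and in the nonlinear Plancherel inequality \cite{nlft}.

{\em Momentum transfer.} Let $N_t=W_t^{\dagger}NW_t$. Since $K^{\dagger}NK=N-kV'$, the momentum transferred in $t$ kicks is the bounded operator
\begin{equation}
D_t=N_t-N=\sum_{s=0}^{t-1}f_s,\qquad f_s=-kW_{s+1}^{\dagger}V'(\theta)W_{s+1},\qquad \|f_s\|\le F .
\label{D}
\end{equation}
As $\|NW_t\psi\|\le\|N\psi\|+\|D_t\psi\|$, $\beta$ is nonresonant if $D_t\psi/t\to0$ for all $\psi$. Writing $[N,f_s]=[N_{s+1},f_s]-[D_{s+1},f_s]$, we get $\|[N,f_s]\|\le G+2(s+1)F^{2}$, so that
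\begin{equation}
\|[N,D_T/T]\|\le(G+2F^{2})T .
\label{com}
\end{equation}

The momentum translation $S=e^{i\theta}$ satisfies
\begin{equation}
S^{\dagger}U(y)S=e^{-i\tau/2-iy}\,U(y+\tau).
\label{cov}
\end{equation}
We call a bounded, measurable, $2\pi$-periodic operator family $X(y)$ {\em covariant} if $S^{\dagger}X(y)S=X(y+\tau)$. Examples are $K$, $f_s$, and $D_t$. For such families, $\overline{|X_{ab}|^{2}}$ depends only on $a-b$. Hence
\[
\|X\|_2^{2}\equiv\overline{\|X(y)|n\rangle\|^{2}}
\]
is independent of $n$ and defines a Hilbert-space norm with $\|X^{\dagger}\|_2=\|X\|_2$. This norm is unchanged under conjugation by the diagonal factors in (\ref{W}). Also, $\|K^{\dagger}XK\|_2=\|XK\|_2=\|K^{\dagger}X^{\dagger}\|_2=\|X\|_2$. Thus conjugation by $W_t$ preserves both covariance and the norm. Finally, $E(t)=\|D_t\|_2^{2}$.

{\em A sum rule.} Let $P$ be the projector on $N<0$, and let $Q=(1-P)W_tP$ be the part of the evolution that crosses from negative to nonnegative momenta. We show that
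\begin{equation}
-\overline{\ln\det(1-Q^{\dagger}Q)}\le\kappa t .
\label{sum}
\end{equation}
First restrict the momenta to $-M\le n<M$. Replace $V$ by its compression $V^{(M)}$ to these states, and $K$ by $K^{(M)}=\exp(-ikV^{(M)})$. Then $\det(1-Q^{\dagger}Q)=|\det PW_tP|^{2}$, where the last determinant is of size $M\times M$.

By the Cauchy--Binet formula, $\det PW_tP$ is a sum over sequences of $M$-element sets of momenta. In each free evolution, a set $\Lambda$ acquires a $y$-independent phase and the factor $z^{\sum_{n\in\Lambda}n}$, where $z=e^{-iy}$. The exponent has a strict minimum at $\Lambda=\{-M,\dots,-1\}$. Up to a power of $z$, $\det PW_tP$ is therefore a polynomial in $z$ whose constant term has modulus $|\det PK^{(M)}P|^{t}$. Jensen's inequality gives
\begin{equation}
\overline{\ln|\det PW_tP|^{2}}\ge t\ln|\det PK^{(M)}P|^{2}.
\label{jen}
\end{equation}
As $M\to\infty$, the determinants converge to those of the full system \cite{note}. For one kick, the Szeg\H{o}--Widom identity \cite{wid} gives $\det(1-Q^{\dagger}Q)=e^{-\kappa}$. Since $-\ln\det(1-Q^{\dagger}Q)\ge0$, Fatou's lemma yields (\ref{sum}). The same proof, with $1/z$ in place of $z$, allows one to exchange $P$ and $1-P$. For kicks that vary in time, $\kappa t$ is replaced by the sum of the individual values of $\kappa$.

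The inequality (\ref{sum}) is sharp. At the main QRs, $W_t$ is a rotation followed by one kick, whose potential is a sum of $t$ translates of $V$ \cite{dr}. By Parseval's identity in $y$, its $m$th harmonic has mean square $t|V_m|^{2}$, so (\ref{sum}) is then an equality for every $\eta$.

We now express (\ref{sum}) through probabilities. For orthonormal states $\chi_\mu$ in the range of $P$, convexity of $-\ln$ gives
\begin{equation}
-\sum_\mu\ln\|PW_t\chi_\mu\|^{2}\le-\sum_\mu\langle\chi_\mu|\ln(1-Q^{\dagger}Q)|\chi_\mu\rangle\le-\ln\det(1-Q^{\dagger}Q).
\label{had}
\end{equation}
Let $\phi_1(y),\dots,\phi_\ell(y)$ be any measurable orthonormal basis of the states with $0\le N<\ell$. Starting from $\phi_i(y)$, let $p^{+}_{ij}(y)$ and $p^{-}_{ij}(y)$ be the probabilities of finding $N<j\ell$ and $N\ge-j\ell$, respectively, after $t$ kicks. The states $S^{-j\ell}\phi_i(y-j\ell\tau)$, $j\ge1$, are orthonormal and lie in the range of $P$. By (\ref{cov}), they remain there with probabilities $p^{+}_{ij}(y-j\ell\tau)$. The translates in the opposite direction give $p^{-}_{ij}$ in the same way. Thus, for either sign,
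\begin{equation}
\sum_{i=1}^{\ell}\sum_{j\ge1}\overline{\ln(1/p^{\pm}_{ij})}\le\kappa t .
\label{lag}
\end{equation}

This already limits the quality of a QAM. Suppose that, on average over $y$, a fraction $\rho$ of the $\phi_i$ reach $N\ge at\ge\ell$ with failure probability at most $\zeta<1$. Each of them contributes at least $at/(2\ell)$ terms $\ln(1/\zeta)$ to (\ref{lag}), so
\begin{equation}
\zeta\ge\exp[-2\kappa/(\rho a)] .
\label{leak}
\end{equation}
In the quasiclassical regime, $k$ and $a$ scale as the inverse detuning from a main QR. The exponent in (\ref{leak}) then has the same scaling as the tunneling exponents estimated in Ref.~\cite{sh}.

{\em Bound on the mean energy.} The idea is that a nearly conserved nonzero acceleration would make too many of the $p^{\pm}_{ij}$ small. Here $c$ and $C$ denote constants depending only on $F$ and $G$. For integers $L\ge3$ and $T\ge1$, put
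\[
\ell=LT,\qquad t=L^{2}T,\qquad v=D_T/T,\qquad u=D_t/t,\qquad \delta=\|u-v\|_2 .
\]
We first prove that
\begin{equation}
\|v\|_2^{2}\le\frac{C}{\ln L}+CL^{2/3}\delta^{2}.
\label{two}
\end{equation}

Choose the $\phi_i(y)$ to be eigenvectors of the compression of $v(y)$ to $0\le N<\ell$, with eigenvalues $v_i(y)$, $|v_i|\le F$. Let $[\![\,\cdot\,]\!]$ denote the average over both $i$ and $y$. For covariant $X$, one has $[\![\,\|X\phi_i\|^{2}]\!]=\|X\|_2^{2}$. The vector $(v-v_i)\phi_i$ is the part of $v\phi_i$ outside the block. Counting the matrix elements that leave the block and using (\ref{com}), we find
\begin{equation}
[\![\,\|(v-v_i)\phi_i\|^{2}]\!]=\sum_n\min\!\left(\frac{|n|}{\ell},1\right)\overline{|v_{n0}|^{2}}
\le\frac{1}{\ell}\,\overline{\|[N,v]\|\,\|v\|}\le\frac{c}{L}.
\label{out}
\end{equation}
In particular, $\|v\|_2^{2}\le[\![v_i^{2}]\!]+c/L$. Next, let $r_i=\|(N_t/t-v_i)\phi_i\|$. Since $N_t/t-v_i=N/t+(u-v)+(v-v_i)$,
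\begin{equation}
[\![r_i^{2}]\!]\le3(L^{-2}+\delta^{2}+c/L).
\label{r}
\end{equation}

Call $\phi_i(y)$ {\em fast} if $|v_i|\ge L^{-1/6}$ and $r_i\le L^{-1/3}/2$. For a fast state and $j\ell\le t|v_i|/2$, Chebyshev's inequality gives
\[
p^{\pm}_{ij}\le4r_i^{2}/v_i^{2}\le L^{-1/3},
\]
where the sign is that of $v_i$. There are $\lfloor L|v_i|/2\rfloor\ge L|v_i|/4$ such values of $j\ge1$. Adding the two inequalities (\ref{lag}) and using $t=L\ell$, we obtain
\[
[\![\,|v_i|\,{\bf 1}_{\rm fast}]\!]\le24\kappa/\ln L .
\]
The fast states thus contribute at most $24F\kappa/\ln L$ to $[\![v_i^{2}]\!]$. Those with $|v_i|<L^{-1/6}$ contribute at most $L^{-1/3}$. The remaining ones have $r_i>L^{-1/3}/2$ and contribute at most $4F^{2}L^{2/3}[\![r_i^{2}]\!]$. Together with (\ref{r}), this proves (\ref{two}).

The bound (\ref{two}) applies equally to a time window beginning at any $s$. Indeed, the later kicks form a sequence of the same type, and conjugation by $W_s$ preserves the norm.

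It remains to find a time scale on which $\delta$ is small. Let $T_j=L^{2j}$ and $t_*=T_{L^{3}}$. For each $j\le L^{3}$, divide the first $t_*$ kicks into consecutive windows of length $T_j$. Average $f_s$ within each window, and let $e_j$ be the mean of the squared norms $\|\cdot\|_2^{2}$ of these averages.

By the variance identity in Hilbert space, $e_j-e_{j+1}$ is the mean squared distance between the average over a window of length $T_j$ and that over the window of length $T_{j+1}$ containing it. So the $e_j$ are nonincreasing. As $e_0\le F^{2}$, there is a $j<L^{3}$ with $e_j-e_{j+1}\le F^{2}/L^{3}$.

Apply (\ref{two}) to each window of length $T_{j+1}$, with $T=T_j$. Now $v$ is the average over the first of its $L^{2}$ subwindows, so the mean of $\delta^{2}$ over the windows is at most $L^{2}(e_j-e_{j+1})\le F^{2}/L$. From $\|u\|_2^{2}\le2\|v\|_2^{2}+2\delta^{2}$, we get
\[
E(t_*)/t_*^{2}=e_{L^{3}}\le e_{j+1}\le C/\ln L .
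\]
The same holds for any $t_*$ consecutive kicks. Given a large $t$, choose the largest $L$ with $t_*=L^{2L^{3}}\le\sqrt t$. Splitting $t$ into windows of length $t_*$ and a remainder gives
\[
\sqrt{E(t)}\le t\sqrt{C/\ln L}+F\sqrt t .
\]
Since $\ln L\sim\frac13\ln\ln t$, (\ref{main}) follows; bounded $t$ is covered by $E(t)\le F^{2}t^{2}$. No step used that successive kicks are identical, or that the shifts of $y$ in (\ref{W}) are equally spaced. This completes the proof of (i).

{\em Absence of ratchets for the kicked particle.} From now on, $V$ and $\eta$ are constant in time. The covariant families form a von Neumann algebra with the faithful normal trace $\overline{\langle0|X|0\rangle}$. The map $X(y)\mapsto U^{\dagger}(y)X(y+\alpha)U(y)$ is a trace-preserving automorphism taking $f_s$ to $f_{s+1}$. Hence $D_t/t$ is an ergodic average, and Lance's theorem \cite{lan} applies to it. By (\ref{main}), its limit is zero.

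For every $\varepsilon>0$, there is therefore a covariant projector $\Pi$ with $\|1-\Pi\|_2<\varepsilon$ such that $\|D_t(y)\Pi(y)\|/t\to0$ for almost all $y$. For these $y$,
\[
\limsup_{t\to\infty}\|D_t(y)|0\rangle\|/t\le F\|(1-\Pi(y))|0\rangle\| .
\]
The right-hand side has root mean square at most $F\varepsilon$, so the left-hand side vanishes almost everywhere. By covariance this extends to all $|n\rangle$, and by $\|D_t/t\|\le F$ to all states. Thus almost every $\beta$ is nonresonant.

For a normalized wave packet $\Psi$ on the line, dominated convergence in $\beta$ now gives $\|D_t\Psi\|=o(t)$. This proves (ii). In particular, the probability of finding $|p|\ge at$ tends to zero for every $a>0$, so the population of any QAM is eventually lost.

{\em Case of rational $\tau/(2\pi)$.} Let $\tau/(2\pi)=l/q$, with $\Omega$ irrational. By covariance, $D_t(y)$ commutes with $S^{q}$. It thus reduces to a $q\times q$ matrix on each Bloch fiber $S^{q}=e^{i\vartheta}$. Let $d_t(\vartheta,y)$ be the Hilbert--Schmidt (HS) norm of this matrix. It is a continuous function on the torus, with mean square $qE(t)$.

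By (\ref{cov}), $U(y)$ maps the fiber $\vartheta$ unitarily to the fiber $\vartheta+qy+\tau q^{2}/2$. Define the skew shift
\[
\sigma(\vartheta,y)=(\vartheta+qy+\tau q^{2}/2,\ y+\alpha).
\]
From (\ref{D}), $D_t(y)$ differs from $T^{-1}\sum_{s<t}W_s^{\dagger}D_T(y+s\alpha)W_s$ by an operator of norm at most $FT$. Therefore
\[
\|D_t(y)\|\le\sup_\vartheta\frac1T\sum_{s=0}^{t-1}d_T(\sigma^{s}(\vartheta,y))+FT .
\]
For irrational $\Omega$, averages along the orbits of $\sigma$ converge uniformly to the mean over the torus \cite{fur}. It follows that
\[
\limsup_{t\to\infty}\,\sup_y\|D_t(y)\|/t\le\sqrt{qE(T)}/T .
\]
Letting $T\to\infty$ and using (\ref{main}), we obtain
\begin{equation}
\sup_\beta\|D_t\|=o(t).
\label{unif}
\end{equation}
This is stronger than the first part of (iii), being uniform in both $\beta$ and the initial state.

{\em Case of rational $\Omega$.} Let $\Omega=w/t_0$, with $\tau/(2\pi)$ irrational and $V$ analytic. We show that (\ref{unif}) holds again. The reason is that an accelerating wave must cross every momentum value, and most of these values can pass only a small current. Constants may now depend on $V$, $k$, and $t_0$.

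Put $Z(\omega,y)=e^{i\omega}W_{t_0}(y)$, so that $Z^{s}=e^{is\omega}W_{st_0}$. By (\ref{cov}), $S^{\dagger}ZS=Z\circ\sigma$, where now
\[
\sigma(\omega,y)=(\omega-t_0y-{\rm const},\ y+\tau).
\]
This is again a skew shift over an irrational rotation. With $P_n$ the projector on $N\ge n$, define the current into $N\ge n$ and its filtered version,
\begin{equation}
J_n=Z^{\dagger}P_nZ-P_n,\qquad A_n=B^{\dagger}J_nB,\qquad B=\frac1T\sum_{s=0}^{T-1}Z^{s}.
\label{JA}
\end{equation}
Then $\sum_nJ_n=D_{t_0}$ and $A_n=S^{n}(A_0\circ\sigma^{n})S^{-n}$.

Analyticity gives $\|e^{\pm\gamma N}Ze^{\mp\gamma N}\|\le e^{c}$ for some $\gamma,c>0$, and hence $|(Z^{s})_{ab}|\le e^{c|s|-\gamma|a-b|}$. Since $J_n=Z^{\dagger}[P_n,Z]$, and $[P_n,Z]$ connects only opposite sides of $n$,
\begin{equation}
|(A_n)_{ab}|\le Ce^{2cT-\gamma(|a-n|+|b-n|)/2}.
\label{loc}
\end{equation}
The case $T=1$ bounds $J_n$. We shall also use the following consequence of the Cauchy--Schwarz inequality:
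\begin{equation}
|(X_n)_{ab}|\le g_{a-n,b-n}\quad\Longrightarrow\quad
\sum_n|\langle\phi|X_n|\phi'\rangle|\le\|\phi\|\,\|\phi'\|\sum_{a,b}g_{ab}.
\label{cs}
\end{equation}

Consider the coefficient of $e^{im\omega}$ in $A_0$, $|m|<T$. It is a telescoping sum. Up to unitary factors, it equals $T^{-2}[P_0,W_{st_0}]$ with $s=T-|m|$. Counting matrix elements as in (\ref{out}), we have
\[
\overline{\|[P_0,W_t]\|_{\rm HS}^{2}}=\sum_n|n|\,\overline{|\langle n|W_t|0\rangle|^{2}}\le\sqrt{E(t)} .
\]
Parseval's identity and (\ref{main}) then give
\begin{equation}
\int_0^{2\pi}\frac{d\omega}{2\pi}\,\overline{\|A_0\|_{\rm HS}^{2}}\le\frac{2}{T^{4}}\sum_{s=1}^{T}\sqrt{E(st_0)}=o(T^{-2}).
\label{small}
\end{equation}

Fix $\varepsilon>0$. For large $T$, the set on which $\|A_0\|<\varepsilon/T$ covers more than half of the torus, by (\ref{small}). It is open, by (\ref{loc}) and the continuity of the matrix elements. Call $n$ {\em good} if $\|A_n\|<\varepsilon/T$. By uniform equidistribution \cite{fur}, there is an $L$, independent of $(\omega,y)$, such that at least half of any $L$ consecutive integers are good.

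For an arbitrary state $\phi$, let $j_n=\langle\phi|J_n|\phi\rangle$ and $\xi=\|\phi\|\,\|(Z-1)\phi\|$. The continuity equation $j_n-j_{n+1}=|\langle n|Z\phi\rangle|^{2}-|\langle n|\phi\rangle|^{2}$ implies $\sum_n|j_n-j_{n+1}|\le2\xi$. In each block of $L$ sites, compare every $|j_n|$ with the mean over the good sites of that block. This gives
\begin{equation}
\sum_n|j_n|\le2\sum_{n\ {\rm good}}|j_n|+2L\xi .
\label{s1}
\end{equation}
Since $\|B\|\le1$ and $\|(B-1)\phi\|\le T\|(Z-1)\phi\|$, (\ref{cs}) applied to $J_n$ gives
\begin{equation}
\sum_n|j_n-\langle\phi|A_n|\phi\rangle|\le CT\xi .
\label{s2}
\end{equation}
Finally, fix $R>4c/\gamma$ and split $A_n$ into its compression to $|N-n|\le RT$ and a remainder. By (\ref{loc}) and (\ref{cs}), the remainders contribute at most $\varepsilon\|\phi\|^{2}$ in total, if $T$ was chosen large enough. Each momentum belongs to at most $2RT+1$ of these intervals, so
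\begin{equation}
\sum_{n\ {\rm good}}|\langle\phi|A_n|\phi\rangle|\le\left[\frac{\varepsilon}{T}(2RT+1)+\varepsilon\right]\|\phi\|^{2}.
\label{s3}
\end{equation}
Combining (\ref{s1})--(\ref{s3}), we find for all $\omega$, $y$, and $\phi$ that
\begin{equation}
|\langle\phi|D_{t_0}|\phi\rangle|\le C\varepsilon\|\phi\|^{2}+C_\varepsilon\|\phi\|\,\|(Z-1)\phi\|,
\label{mou}
\end{equation}
where $C$ does not depend on $\varepsilon$.

Now take $\phi=\sum_{r=0}^{s-1}Z^{r}\psi$ with $\|\psi\|=1$, so that $\|(Z-1)\phi\|\le2$. The averages of $\|\phi\|^{2}$ and $\langle\phi|D_{t_0}|\phi\rangle$ over $\omega$ are $s$ and $\langle\psi|D_{st_0}|\psi\rangle$, respectively. Thus (\ref{mou}) yields
\[
\|D_{st_0}\|\le C\varepsilon s+2C_\varepsilon\sqrt s .
\]
As $\varepsilon$ is arbitrary, (\ref{unif}) follows and (iii) is proved.

{\em Sharpness.} As an illustration of the case left out of (iii), take $\eta=1$, $\beta=0$, and any irrational $\tau/(2\pi)=\Omega$. Let
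\begin{equation}
\chi(\theta)=\cos\frac\theta2-e^{i\tau/2}\sin\frac\tau2\,\sin\frac{3\theta}2,\qquad kV(\theta)=\theta-2\arg\chi(\theta).
\label{ex}
\end{equation}
On $[0,2\pi]$, $\chi$ is real only at $\theta=0,\ 2\pi/3,\ 4\pi/3,\ 2\pi$, where it equals $1,\ \frac12,\ -\frac12,\ -1$. Between the two middle points, ${\rm Im}\,\chi>0$. So $\chi$ has no zeros, $\arg\chi$ increases by $\pi$, and $V$ is periodic and analytic.

Consider $\psi_t=e^{-i(t+1/2)\theta}\chi$. The free evolution, which is $\exp[-i\tau(N+t+\frac12)^{2}/2]$ up to a phase, replaces $\chi$ by $e^{-i\tau/8}\chi^{*}$. The kick then multiplies by $e^{-i\theta}\chi/\chi^{*}$, producing $\psi_{t+1}$ up to a phase. Hence $\langle N\rangle_t=\langle N\rangle_0-t$ exactly. When both parameters are irrational, ``almost every $\beta$'' in (ii) therefore cannot be replaced by ``every $\beta$.''

We next show that (\ref{main}) cannot be improved by a power of $t$ uniformly in $\tau$, for any smooth nonconstant $V$. Choose $x_0$ with $V''(x_0)>0$ and $\eta\equiv kV'(x_0)\neq0$. On the line, up to a phase,
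\[
W_t=e^{-i\eta(t+1/2)x}\,{\cal U}^{t}\,e^{i\eta x/2},\qquad {\cal U}=e^{-i[kV(x)-\eta x]}e^{-i\tau p^{2}/2}.
\]
Set $\tau=h^{4}$ and $x=x_0+hX$. On Schwartz functions of $X$, ${\cal U}$ has, apart from a constant phase, the asymptotic expansion $1-ih^{2}(H_0+hH_1+\cdots)$. Here $H_0=[-\partial_X^{2}+kV''(x_0)X^{2}]/2$, and each $H_j$ is a polynomial in $X$ and $\partial_X$.

Fix an integer $\nu\ge2$. Rayleigh--Schr\"odinger theory for the nondegenerate ground state of $H_0$, stopped at finite order, gives a normalized state $\varphi$ with $\|({\cal U}-\lambda)\varphi\|=O(h^{\nu+1})$ and $|\lambda|=1$. This state is a Gaussian times a polynomial in $X$ of fixed degree and bounded coefficients. For $t=h^{-\nu}$, we then have ${\cal U}^{t}\varphi=\lambda^{t}\varphi+O(h)$. The packet $\Psi=e^{-i\eta x/2}\varphi$ thus ends at $p=-\eta t+O(1/h)$ with probability at least $\frac12$, and $\|D_t\Psi\|\ge{\rm const}\times t$ for small $h$.

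On the other hand, the momentum amplitude of $\Psi$ obeys $|\widetilde\Psi(p)|\le Ch^{1/2}/(1+h^{2}p^{2})$. Using the Cauchy--Schwarz inequality at each $\beta$, and then summing over momentum intervals of length $2\pi/\tau$, we get
\[
\|D_t\Psi\|^{2}\le\Big[\sup_\beta\sum_n|\widetilde\Psi(n+\beta)|\Big]\int dp\,|\widetilde\Psi(p)|\,\|D_t(\tau p+\alpha/2)|0\rangle\|^{2}\le\frac{C}{\tau}E(t).
\]
Hence $\sup_\tau E(t)\ge c_\nu t^{2-4/\nu}$ for every $\nu$ and all large $t$, with $c_\nu>0$.

In conclusion, ballistic growth in the free-falling frame is confined to a set of quasimomenta of measure zero, whatever the period, the gravity, and the kick strength. The absence of a ratchet current for the kicked particle, found in Ref.~\cite{dr} at the main QRs, thus holds for all $\tau$. For analytic potentials, a resonant quasimomentum can exist only if $\tau/(2\pi)$ and $\Omega$ are both rational or both irrational. The first alternative contains the QRs of Ref.~\cite{dr}, and the second is realized by (\ref{ex}). All these restrictions come from the sum rule (\ref{sum}), which also gives the explicit bound (\ref{leak}) on the losses of a QAM.

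Two questions are not settled here. We have not determined whether the factor $\ln\ln t$ in (\ref{main}) is optimal. Also, when $\tau/(2\pi)$ and $\Omega$ are both rational, we have shown that the resonant $\beta$ have measure zero, but not that they must be rational.

\begin{references}
\bibitem{note} Extend $V^{(M)}$ by zero outside the retained states. Then $V^{(M)}\to V$ strongly, with bounded norms, and $[P,V^{(M)}]\to[P,V]$ in Hilbert--Schmidt norm, because $\kappa<\infty$. The formula $[P,e^{A}]=\int_0^1e^{(1-s)A}[P,A]e^{sA}ds$ shows that $[P,K^{(M)}]\to[P,K]$ in the same norm. By the Leibniz rule, $[P,W_t]$, and hence $Q$, converge in this norm for each $y$. Thus $Q^{\dagger}Q$ converges in trace norm, in which the determinant is continuous.
\end{references}

\end{document}
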